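\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\inner}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\chamber}{i\mathfrak{t}^*_+}
\newcommand{\ed}{\mathop{}\!\mathrm{d}}

\title{A short proof of the large deviation principle\\ for moment map estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a representation of a compact Lie group, the covariant highest weight measurement on many copies of a state estimates the value of the moment map. Botero, Christandl and Vrana showed that for faithful states the estimates satisfy a large deviation principle. We give a short proof that applies to every state. It compares the measurement with a spectral projection whose range is invariant under a Borel subgroup, and then uses a single approximate exponential tilt.
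\end{abstract}

\section{Introduction}

The subject of this paper is the random outcome obtained by measuring independent copies of a quantum state according to the decomposition of a tensor power into irreducible representations. We are interested in the exponential rate at which atypical outcomes become unlikely.

For a torus the outcome is an average of independent lattice vectors, and the rate is given by Cram\'er's theorem \cite{cramer}. For the maximally mixed state, the distribution of the isotypic component is determined by multiplicities. Its large deviations were found by Ceg\l a, Lewis and Raggio for $SU(2)$ \cite{clr} and by Duffield for compact semisimple groups \cite{duffield}. In quantum statistics, the standard representation of $U(d)$ leads to the spectrum estimator analysed by Keyl and Werner \cite{kw} and to Keyl's estimator of the whole state \cite{keyl}. Botero, Christandl and Vrana \cite{bcv} placed these results in the following common setting.

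Let $\pi$ be a unitary representation of a compact connected Lie group $K$ on a finite dimensional Hilbert space $\Hil$, and put $\pi_m=\pi^{\otimes m}$. We keep the same symbols for the extensions to the complexification $G$ and for their derivatives. The moment map sends a state $\rho$ to the element $J(\rho)\in i\mathfrak{k}^*$ given by $\pair{J(\rho)}{\xi}=\Tr\rho\,\pi(\xi)$. Fix a Borel subgroup $B\le G$, with maximal unipotent subgroup $N$, maximal torus $T=B\cap K$ of $K$ and closed positive Weyl chamber $\chamber$, and let $\mathfrak{a}=i\mathfrak{t}$.

Let $\Lambda_m$ be the set of highest weights occurring in $\Hil^{\otimes m}$. For $\lambda\in\Lambda_m$, let $d_\lambda$ be the dimension of the corresponding irreducible representation, and let $Q_\lambda$ be the orthogonal projection onto the span of the highest weight vectors of weight $\lambda$ in $\Hil^{\otimes m}$. The rescaled measurement of \cite{bcv} and the distribution of its outcome are
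\begin{equation}\label{eq:povm}
E_m(A)=\sum_{\lambda\in\Lambda_m}d_\lambda\int_K 1_A(h\cdot\lambda/m)\,\pi_m(h)Q_\lambda\pi_m(h)^*\ed h,
\qquad
\mu_m(A)=\Tr\rho^{\otimes m}E_m(A),
\end{equation}
where $A\subseteq i\mathfrak{k}^*$ is a Borel set, the dot is the coadjoint action and $\ed h$ is the Haar probability measure. For $h\in K$ and $x_0\in\chamber$ set
\begin{equation}\label{eq:rate}
I_\rho(h,x_0)=\sup_{\substack{\alpha\in\mathfrak{a},\ n\in N\\ b=\exp(\alpha/2)n}}\Big[\pair{x_0}{\alpha}-\ln\Tr\pi(hb)^*\rho\,\pi(hb)\Big].
\end{equation}
This is the rate function of \cite{bcv}. There the supremum over $N$ is written as a maximum, but we will not need that it is attained. Each $x\in i\mathfrak{k}^*$ has the form $h\cdot x_0$. Our argument will show that \eqref{eq:rate} depends only on $x$, and we denote it by $I_\rho(x)$.

\begin{theorem}[Large deviation principle]\label{thm:LDP}
Let $\rho$ be any state on $\Hil$.
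\begin{enumerate}[(i)]
\item\label{it:upper} If $C\subseteq i\mathfrak{k}^*$ is closed, then
\[
\limsup_{m\to\infty}\frac1m\ln\mu_m(C)\le-\inf_{x\in C}I_\rho(x).
\]
\item\label{it:lower} If $O\subseteq i\mathfrak{k}^*$ is open, then
\[
\liminf_{m\to\infty}\frac1m\ln\mu_m(O)\ge-\inf_{x\in O}I_\rho(x).
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{bcv}, where part~\ref{it:lower} is proved for faithful $\rho$. One of our estimates also gives \cite[Theorem 1.2]{bcv}, with a bound on the mean square error.

\begin{theorem}[Law of large numbers]\label{thm:LLN}
For any state $\rho$ and any norm on $i\mathfrak{k}^*$ we have $\int|y-J(\rho)|^2\ed\mu_m(y)=O(1/m)$. In particular, the $\mu_m$-measure of each open neighbourhood of $J(\rho)$ tends to $1$.
\end{theorem}

The difficulty lies in the lower bound. As in \cite{bcv}, we tilt the state by an element $b$ of the complexified group. Such a tilt also moves the outcomes of the measurement, and the supremum in \eqref{eq:rate} need not be attained. We deal with both problems by replacing the measurement with a projection. Let $D_m(x)$ be the sum of the squared deviations of the averaged Lie algebra observables from the values prescribed by $x$, and let $P$ be its spectral projection for $[0,r^2]$. The proof rests on three observations.
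\begin{enumerate}[1.]
\item The measurement operator of the ball of radius $3r$ about $x$ is at least $P/2$ for large $m$.
\item For dominant $x$, raising operators lower $D_m(x)$, so the range of $P$ is $B$-invariant. On this range $b$ scales squared norms by a known factor, up to an error $e^{\pm mr\ell(b)}$. Here $\ell(b)$ is the distance of $b$ from the identity.
\item Adding the penalty $r\ell/2$ to the optimisation in \eqref{eq:rate} produces a tilt under which $P$ is likely, and for which $r\ell(b)\to0$ as $r\to0$.
\end{enumerate}
Thus we do not need the extension of the coadjoint action to $G$ and its cocycle, the closedness of unipotent orbits, or the supermultiplicativity, density and continuity arguments of \cite{bcv}. Singular states, walls of the Weyl chamber and boundary points of the domain of $I_\rho$ require no separate treatment.

Section~\ref{sec:prelim} lists the textbook facts on which the proof relies. The three observations are proved in Sections~\ref{sec:measurements}, \ref{sec:borel} and~\ref{sec:rate}, and the theorems are deduced in Sections~\ref{sec:upper}--\ref{sec:lower}.

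\paragraph{Related work.}
Independently of \cite{bcv}, Franks and Walter \cite{fw} determined the growth rate of the highest weight components of $v^{\otimes m}$ along rational rays, for an arbitrary vector $v$. They apply this to the large deviations of the same measurement \cite[Section 5.3]{fw}, so we claim no priority for allowing singular states. Their route goes through minimal vectors in orbit closures and a Laplace analysis of an integral over $K$, followed by an extension from invariants to highest weight vectors. None of these steps is used here. For the standard representation of $U(d)$, where a formula in terms of principal minors is available, a recent derivation is given in \cite{gmpw}.

Several ingredients below are borrowed. The upper bound is the argument of \cite{bcv}, restricted to the Borel subgroup. The function that we minimise is a Kempf--Ness function \cite{kn} twisted by a character, as in \cite{bcv,fw}, and the penalisation is the elementary case of Ekeland's principle \cite{ekeland}. The small variance of highest weight vectors, used in Lemma~\ref{lem:moment}, is familiar from the theory of coherent states \cite{df,simon}. Joint projections onto isotypic components and weight spaces, of which $P$ is a sum, were studied for $U(d)$ by N\"otzel \cite{notzel}. The range of $P$ is also similar in spirit to the approximate microcanonical subspaces of \cite{yfow}. The contribution of the present paper is the argument formed by the three observations above.

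\section{Preliminaries}\label{sec:prelim}

The Lie theoretic facts in this section can be found in \cite{knapp}. We write $\inner{\cdot}{\cdot}$ for Hilbert space inner products and identify scalars with multiples of the identity operator. We fix a $K$-invariant inner product $\pair{\cdot}{\cdot}$ on $i\mathfrak{k}$, with norm $|\cdot|$ and orthonormal basis $(\xi_j)$. It identifies $i\mathfrak{k}^*$ with $i\mathfrak{k}$, the space $i\mathfrak{t}^*$ with $\mathfrak{a}$, and the coadjoint with the adjoint action.

\subsection{Borel subgroups}

Let $\eta\mapsto\eta^*$ be the antilinear involution of $\mathfrak{g}$ that fixes $i\mathfrak{k}$, so that $\pi(\eta^*)=\pi(\eta)^*$. The Lie algebra $\mathfrak{n}$ of $N$ is the sum of the root spaces $\mathfrak{g}_\omega$ over the positive roots $\omega$. For $x\in\mathfrak{a}$ and $\eta\in\mathfrak{g}_\omega$ we have $[x,\eta]=\pair{\omega}{x}\eta$, and $x\in\chamber$ means that $\pair{\omega}{x}\ge0$ for all positive $\omega$.

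The subgroup $S=\exp(\mathfrak{a})N$ of $B$ is connected and has Lie algebra $\mathfrak{s}=\mathfrak{a}\oplus\mathfrak{n}$. Every $b\in S$ factors uniquely as $\exp(\alpha_b/2)n$, and $b\mapsto\alpha_b$ is a smooth homomorphism from $S$ to $\mathfrak{a}$. By the root space decomposition, $\eta\mapsto\eta+\eta^*$ is a real linear bijection $\mathfrak{s}\to i\mathfrak{k}$ that takes $\mathfrak{n}$ to $\mathfrak{a}^\perp$. Hence
\begin{equation}\label{eq:alpha}
\pair{x}{\alpha_{\exp\eta}}=\pair{x}{\eta+\eta^*}\qquad(x\in\mathfrak{a},\ \eta\in\mathfrak{s}).
\end{equation}

Give $S$ the left invariant Riemannian metric whose norm on $\mathfrak{s}$ is $|\eta+\eta^*|$, and let $\ell(b)$ be the distance from the identity $e$ to $b$. Then
\begin{equation}\label{eq:triangle}
\ell(b\exp\eta)\le\ell(b)+|\eta+\eta^*|.
\end{equation}
A homogeneous Riemannian manifold is complete, so the sublevel sets of $\ell$ are compact by the Hopf--Rinow theorem.

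\subsection{Irreducible representations}

Let $\Hil_\lambda$ be the irreducible representation with highest weight $\lambda$. An element $b\in S$ multiplies its highest weight vectors by $e^{\pair{\lambda}{\alpha_b}/2}$. The Casimir element $\sum_j\xi_j^2$ acts on $\Hil_\lambda$ as the scalar $|\lambda|^2+\pair{\lambda}{\delta}$, where $\delta$ is the sum of the positive roots. Schur orthogonality states that
\begin{equation}\label{eq:schur}
d_\lambda\int_K|\inner{hu}{\psi}|^2\ed h=\norm{u}^2\norm{\psi}^2\qquad(u,\psi\in\Hil_\lambda).
\end{equation}
In particular $E_m(i\mathfrak{k})=1$.

If $L$ is the largest norm of a weight of $\Hil$, then $\Lambda_m$ consists of lattice points of norm at most $Lm$. By the Weyl dimension formula, there is therefore a polynomial $p$ with $\sum_{\lambda\in\Lambda_m}d_\lambda\le p(m)$. We also fix a constant $c>0$ such that $\sum_j\norm{\pi(\xi_j)}^2\le c$ and $\pair{\lambda}{\delta}\le cm$ for all $m$ and all $\lambda\in\Lambda_m$.

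\section{Moment map estimation}\label{sec:estimation}

\subsection{The measurements and a spectral projection}\label{sec:measurements}

For $x,\xi\in i\mathfrak{k}$ consider the Hermitian operators $Y_x(\xi)=\frac1m\pi_m(\xi)-\pair{x}{\xi}$ on $\Hil^{\otimes m}$, and put
\begin{equation}\label{eq:D}
D_m(x)=\sum_jY_x(\xi_j)^2=\frac{1}{m^2}\sum_j\pi_m(\xi_j)^2-\frac2m\pi_m(x)+|x|^2.
\end{equation}
The first term on the right is a multiple of the Casimir operator, so it is scalar on each irreducible subrepresentation. The operator $D_m(x)$ does not depend on the orthonormal basis. For $r>0$, let $P_m(x,r)$ be its spectral projection for the interval $[0,r^2]$.

Since $\frac1m\pi_m(\xi)$ is the average of the copies of $\pi(\xi)$ on the $m$ tensor factors, additivity of the variance gives, for every state $\sigma$ on $\Hil$,
\begin{equation}\label{eq:variance}
\Tr\sigma^{\otimes m}D_m(x)\le|J(\sigma)-x|^2+\frac cm.
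\end{equation}
The operator $D_m(x)$ in turn controls the second moment of the measurement.

\begin{lemma}\label{lem:moment}
For all $x\in i\mathfrak{k}$ we have $\displaystyle\int|y-x|^2\ed E_m(y)\le2D_m(x)+\frac{2c}{m}$.
\end{lemma}
\begin{proof}
Both sides are block diagonal with respect to an orthogonal decomposition of $\Hil^{\otimes m}$ into irreducibles. It therefore suffices to compare their expectations in a unit vector $\psi$ of one summand $\Hil_\lambda$. Let $v$ be a unit highest weight vector of this summand. For $h\in K$ and $y=h\cdot\lambda/m$ we have
\[
\pair{y-x}{\xi_j}\inner{hv}{\psi}=\inner{hv}{Y_x(\xi_j)\psi}-\inner{Y_y(\xi_j)hv}{\psi}.
\]
The sum $\sum_j|\inner{Y_y(\xi_j)hv}{\psi}|^2$ is unchanged if $(\xi_j)$ is replaced by the orthonormal basis $(h\cdot\xi_j)$, and $Y_y(h\cdot\xi_j)hv=hY_{\lambda/m}(\xi_j)v$. Hence
\[
|y-x|^2\,|\inner{hv}{\psi}|^2\le2\sum_j|\inner{hv}{Y_x(\xi_j)\psi}|^2+2\sum_j|\inner{hY_{\lambda/m}(\xi_j)v}{\psi}|^2.
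\]
Integrate against $d_\lambda\ed h$. The left side becomes the expectation of $\int|y-x|^2\ed E_m(y)$ in $\psi$. By \eqref{eq:schur}, the right side becomes $2\inner{\psi}{D_m(x)\psi}+2\inner{v}{D_m(\lambda/m)v}$. Finally, \eqref{eq:D} and the Casimir eigenvalue give $\inner{v}{D_m(\lambda/m)v}=\pair{\lambda}{\delta}/m^2\le c/m$.
\end{proof}

A second moment bound would not usually say anything about exponentially small probabilities. Here a symmetry turns it into an operator inequality, which can be applied to any state.

\begin{lemma}\label{lem:ball}
Let $U$ be the open ball of radius $3r$ about $x\in i\mathfrak{k}$. If $m\ge c/r^2$, then $E_m(U)\ge\frac12P_m(x,r)$.
\end{lemma}
\begin{proof}
Write $P=P_m(x,r)$. Since $|y-x|^2\ge9r^2$ outside $U$, Lemma~\ref{lem:moment} gives
\[
P(1-E_m(U))P\le\frac{2r^2+2c/m}{9r^2}P\le\frac12P.
\]
By \eqref{eq:povm}, $\pi_m(k)E_m(U)\pi_m(k)^*=E_m(k\cdot U)$ for $k\in K$. The elements $k=\exp(itx)$, $t\in\mathbb{R}$, act by isometries fixing $x$, so they preserve $U$. Thus $E_m(U)$ commutes with $\pi_m(x)$. It also commutes with the Casimir operator, being block diagonal. By \eqref{eq:D} it commutes with $D_m(x)$, and so with $P$. Therefore $E_m(U)\ge PE_m(U)P\ge\frac12P$.
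\end{proof}

\subsection{Action of the Borel subgroup}\label{sec:borel}

Fix $x\in\chamber$. We twist $\pi$ by a character to obtain the representation
\[
\tau(b)=e^{-\pair{x}{\alpha_b}/2}\pi(b)
\]
of $S$, and we put $\tau_m=\tau^{\otimes m}$. By \eqref{eq:alpha}, the derivative satisfies
\begin{equation}\label{eq:generator}
\tau_m(\eta)+\tau_m(\eta)^*=mY_x(\eta+\eta^*)\qquad(\eta\in\mathfrak{s}).
\end{equation}
The next lemma says that $\tau_m$ is unitary on the range of $P_m(x,r)$ up to a small exponential factor.

\begin{lemma}\label{lem:tilt}
For $x\in\chamber$, $P=P_m(x,r)$ and $b\in S$,
\[
e^{-mr\ell(b)}P\le\tau_m(b)P\tau_m(b)^*\le e^{mr\ell(b)}P.
\]
\end{lemma}
\begin{proof}
Let $R$ be the range of $P$. By \eqref{eq:D}, $D_m(x)$ commutes with $\pi_m(\mathfrak{a})$, and
\[
[D_m(x),\pi_m(\eta)]=-\frac2m\pair{\omega}{x}\,\pi_m(\eta)\qquad(\eta\in\mathfrak{g}_\omega).
\]
For positive $\omega$ we have $\pair{\omega}{x}\ge0$, so $\pi_m(\eta)$ maps each eigenspace of $D_m(x)$ into one whose eigenvalue is not larger. Hence $R$ is invariant under $\mathfrak{s}$, and therefore under $S$.

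Completing a unit vector to an orthonormal basis shows that $Y_x(\xi)^2\le|\xi|^2D_m(x)$ for all $\xi\in i\mathfrak{k}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:range}
|\inner{u}{Y_x(\xi)u}|\le r|\xi|\norm{u}^2\qquad(u\in R).
\end{equation}
Take a smooth path $b_t$ from $e$ to $b$ in $S$ and put $\eta_t=b_t^{-1}\dot b_t\in\mathfrak{s}$. For nonzero $u\in R$, the vectors $u_t=\tau_m(b_t)^{-1}u$ stay in $R$ and satisfy $\dot u_t=-\tau_m(\eta_t)u_t$. By \eqref{eq:generator} and \eqref{eq:range},
\[
\left|\frac{\ed}{\ed t}\ln\norm{u_t}^2\right|\le mr\,|\eta_t+\eta_t^*|.
\]
Integrate and take the infimum over paths. This shows that the squared singular values of $\tau_m(b)^{-1}|_R$, and so also those of $\tau_m(b)|_R$, lie between $e^{-mr\ell(b)}$ and $e^{mr\ell(b)}$. The latter are the eigenvalues of $\tau_m(b)P\tau_m(b)^*$ on $R$, and this operator vanishes on $R^\perp$.
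\end{proof}

\subsection{Rate function}\label{sec:rate}

We now identify \eqref{eq:rate} with the decay rate of the probability of the projection.

\begin{proposition}\label{prop:rate}
Let $x=h\cdot x_0$ with $h\in K$ and $x_0\in\chamber$. For every state $\rho$,
\begin{equation}\label{eq:limit}
\lim_{r\downarrow0}\liminf_{m\to\infty}\frac1m\ln\Tr\rho^{\otimes m}P_m(x,r)=-I_\rho(h,x_0).
\end{equation}
In particular, $I_\rho(x):=I_\rho(h,x_0)$ is well defined.
\end{proposition}
\begin{proof}
The limit in $r$ exists in $[-\infty,0]$ by monotonicity. By \eqref{eq:D} we have $P_m(x,r)=\pi_m(h)P_m(x_0,r)\pi_m(h)^*$. After replacing $\rho$ by $\pi(h)^*\rho\,\pi(h)$, we may thus assume that $h=e$ and $x=x_0$. With $\tau$ as in Section~\ref{sec:borel}, define a smooth function on $S$ and a family of states by
\[
F(b)=\ln\Tr\tau(b)^*\rho\,\tau(b),\qquad\sigma_b=e^{-F(b)}\tau(b)^*\rho\,\tau(b).
\]
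Then $f:=\inf_SF$ is the right side of \eqref{eq:limit}. Taking the trace against $\rho^{\otimes m}$ in Lemma~\ref{lem:tilt} gives, for every $b\in S$,
\begin{equation}\label{eq:sandwich}
e^{m(F(b)-r\ell(b))}\Tr\sigma_b^{\otimes m}P_m(x,r)\le\Tr\rho^{\otimes m}P_m(x,r)\le e^{m(F(b)+r\ell(b))}.
\end{equation}
By the second inequality, the left side of \eqref{eq:limit} is at most $F(b)$ for each $b$, and so at most $f$.

For the reverse inequality we may assume that $f>-\infty$. Since $\ell$ has compact sublevel sets, $F+\frac r2\ell$ attains its minimum at some $b_r\in S$. For every $b\in S$,
\[
f+\tfrac r2\ell(b_r)\le F(b_r)+\tfrac r2\ell(b_r)\le F(b)+\tfrac r2\ell(b).
\]
Letting $r\to0$ and then taking the infimum over $b$, we obtain
\begin{equation}\label{eq:small}
\lim_{r\downarrow0}r\ell(b_r)=0.
\end{equation}

Next, \eqref{eq:generator} with $m=1$ gives
\begin{equation}\label{eq:gradient}
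\left.\frac{\ed}{\ed t}F(b\exp t\eta)\right|_{t=0}=\pair{J(\sigma_b)-x}{\eta+\eta^*}\qquad(b\in S,\ \eta\in\mathfrak{s}).
\end{equation}
At $b=b_r$ this derivative is at least $-\frac r2|\eta+\eta^*|$, by minimality and \eqref{eq:triangle}. Choosing $\eta$ with $\eta+\eta^*=x-J(\sigma_{b_r})$ yields $|J(\sigma_{b_r})-x|\le r/2$. Since $1-P_m(x,r)\le D_m(x)/r^2$, it follows from \eqref{eq:variance} that
\[
\Tr\sigma_{b_r}^{\otimes m}P_m(x,r)\ge\frac34-\frac{c}{mr^2}.
\]
The first inequality in \eqref{eq:sandwich}, applied to $b_r$, now shows that the limit inferior in \eqref{eq:limit} is at least $f-r\ell(b_r)$. By \eqref{eq:small}, this tends to $f$.
\end{proof}

The remaining basic properties of $I_\rho$ from \cite{bcv} follow quickly, although the proofs of the theorems do not use them.

\begin{corollary}
The function $I_\rho$ is nonnegative, has compact sublevel sets and vanishes exactly at $J(\rho)$.
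\end{corollary}
\begin{proof}
Taking $b=e$ in \eqref{eq:rate} gives $I_\rho\ge0$. Taking $b=\exp(tx_0/2)$ with $t\to\infty$ gives $I_\rho(h,x_0)=\infty$ when $|x_0|>L$. As a supremum of continuous functions, \eqref{eq:rate} is lower semicontinuous on $K\times\chamber$. Its sublevel sets are therefore compact, and so are their images under $(h,x_0)\mapsto h\cdot x_0$.

Suppose that $I_\rho(x)=0$. After the reduction to $h=e$, the function $F$ is minimal at $e$, so $x=J(\rho)$ by \eqref{eq:gradient}. Conversely, \eqref{eq:variance} gives $\Tr\rho^{\otimes m}P_m(J(\rho),r)\to1$, so $I_\rho(J(\rho))=0$ by \eqref{eq:limit}.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

\begin{proof}[Proof of part~\ref{it:upper} of Theorem~\ref{thm:LDP}]
For $b\in S$ and $\lambda\in\Lambda_m$ we have
\[
e^{\pair{\lambda}{\alpha_b}}Q_\lambda=\pi_m(b)Q_\lambda\pi_m(b)^*\le\pi_m(b)\pi_m(b)^*.
\]
Conjugate by $\pi_m(h)$, take the trace against $\rho^{\otimes m}$ and optimise over $b$. This gives
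\[
\Tr\rho^{\otimes m}\pi_m(h)Q_\lambda\pi_m(h)^*\le\inf_{b\in S}e^{-\pair{\lambda}{\alpha_b}}\big(\Tr\pi(hb)^*\rho\,\pi(hb)\big)^m=e^{-mI_\rho(h\cdot\lambda/m)}.
\]
By \eqref{eq:povm}, $\mu_m(C)\le p(m)\exp(-m\inf_{x\in C}I_\rho(x))$, and the polynomial factor does not affect the exponent.
\end{proof}

\subsection{Law of large numbers}\label{sec:lln}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
All norms on $i\mathfrak{k}^*$ are equivalent, so we may use the one fixed above. Lemma~\ref{lem:moment} and \eqref{eq:variance} with $x=J(\rho)$ give $\int|y-J(\rho)|^2\ed\mu_m(y)\le4c/m$. The second claim follows from Chebyshev's inequality.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

\begin{proof}[Proof of part~\ref{it:lower} of Theorem~\ref{thm:LDP}]
Let $x\in O$, and let $r>0$ be so small that $O$ contains the open ball of radius $3r$ about $x$. By Lemma~\ref{lem:ball},
\[
\mu_m(O)\ge\tfrac12\Tr\rho^{\otimes m}P_m(x,r)\qquad(m\ge c/r^2).
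\]
Letting $m\to\infty$ and then $r\to0$, Proposition~\ref{prop:rate} gives $\liminf_m\frac1m\ln\mu_m(O)\ge-I_\rho(x)$. It remains to take the supremum over $x\in O$.
\end{proof}

\end{document}
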